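\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\rd{\mathrm{d}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{id}

\title[Filling independence for ADC manifolds]{A short proof of filling independence for asymptotically dynamically convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou proved that the map from the positive symplectic cohomology of an exact filling to the cohomology of an asymptotically dynamically convex boundary does not depend on the topologically simple filling, and that the same holds for two maps built from the BV operator. We give a short proof of both theorems. We show that rigid Floer cylinders can be kept away from the skeleton, whatever the almost complex structure is near the skeleton. The cochain complexes computing all three maps can then be made equal for two fillings. The proof uses neither cascades nor the SFT compactness theorem.
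\end{abstract}
\maketitle

\section{Introduction}

How much does a contact manifold know about its symplectic fillings? The standard sphere knows the diffeomorphism type of its exact fillings, by the theorem of Eliashberg, Floer and McDuff \cite{McD}. For more general contact manifolds one can ask which Floer theoretic invariants of a filling are determined by the boundary. When all Reeb orbits have sufficiently large index, this is so for Rabinowitz Floer homology and positive symplectic homology \cite{CFO,CO}. Lazarev \cite{La} extended the latter result to asymptotically dynamically convex (ADC) manifolds. Zhou \cite{Z} showed that certain structure maps are then determined as well, and derived many restrictions on fillings. In this paper we give a simpler proof of Zhou's two invariance theorems.

\subsection{Invariance of the restriction map}
Let $(Y^{2n-1},\xi)$ be a closed connected contact manifold with $c_1(\xi)=0$. A contractible non-degenerate Reeb orbit $\gamma$ has degree $\deg\gamma=\mu_{CZ}(\gamma)+n-3$. The manifold $Y$ is \emph{ADC} if there are contact forms $\alpha_1>\alpha_2>\dots$ and numbers $D_i\to\infty$ such that the contractible orbits of $\alpha_i$ of period less than $D_i$ are non-degenerate and have positive degree. It is \emph{strongly ADC} if, moreover, all orbits of $\alpha_i$ of period less than $D_i$ are contractible. An exact filling $W$ is \emph{topologically simple} if $c_1(W)=0$ and $\pi_1(Y)\to\pi_1(W)$ is injective. In the strongly ADC case the condition on $\pi_1$ is dropped.

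As in \cite{Z}, symplectic cohomology is generated by the orbits that are contractible in $W$, and the coefficient ring is arbitrary. Let $\delta_\partial$ be the connecting map $SH^*_+(W)\to H^{*+1}(W)$ followed by restriction to $Y$.

\begin{thmx}[{\cite[\S1.1]{Z}}]\label{thm:A}
Let $W_1,W_2$ be topologically simple exact fillings of a (strongly) ADC manifold $Y$. There is a graded isomorphism $\Gamma:SH^*_+(W_1)\to SH^*_+(W_2)$ with $\delta_\partial\circ\Gamma=\delta_\partial$.
\end{thmx}

\subsection{Invariance of the BV operator}
The BV operator induces a map $\Delta_+:SH^*_+(W)\to SH^{*-1}_+(W)$ and a secondary map $\Delta_\partial:\ker\Delta_+\to\coker\delta_\partial$, see \S\ref{ss:maps}. The following is stated in \cite{Z} for ADC manifolds. Our proof also covers the strongly ADC case.

\begin{thmx}[{\cite[\S1.2]{Z}}]\label{thm:B}
The isomorphism $\Gamma$ can be chosen so that also $\Delta_+\circ\Gamma=\Gamma\circ\Delta_+$ and $\Delta_\partial\circ\Gamma=\Delta_\partial$.
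\end{thmx}

\subsection{The method}
The proof in \cite{Z} sets up a Morse--Bott model of symplectic cohomology and rewrites $\delta_\partial$ and $\Delta_\partial$ through homotopies that shrink a gradient line. It then applies SFT compactness along a sequence of necks, two at a time. A separate study of weakly regular almost complex structures identifies the resulting continuation maps. We replace these steps by three observations.
\begin{enumerate}
\item If the Hamiltonian has a shallow valley along $Y$, then the orbits of negative action compute all three maps. Only ordinary Floer cylinders are counted.
\item Once the almost complex structure is cylindrical on a long enough neck, rigid cylinders do not reach the bottom of the neck, \emph{regardless of what lies below it} (Proposition \ref{prop:conf}). Later necks therefore cannot disturb earlier ones. The proof rests on Stokes' theorem and the monotonicity lemma.
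\item Only countably many configurations of necks can occur, so transversality can be arranged for all of them in advance.
\end{enumerate}

\begin{remark}
The index count behind (2) is the one used in \cite{BO,CFO,CO,La,Z}, and the use of action to prevent a cylinder from splitting in two follows \cite[Lemma 2.4]{CO}. The valley in (1) is a shallow form of the V-shaped Hamiltonians of \cite{CFO}; see also \cite[\S2]{Z2}. Compactness for necks with no control on one side was proved by McLean \cite{McL}, using Fish's target-local compactness theorem \cite{Fi}. We give a direct argument for Floer cylinders, based on Hofer's energy \cite{Ho}. What we add is the uniform statement in (2), its proof, and the way in which it combines with (1) and (3).
\end{remark}

We take for granted standard Floer theory on Liouville domains, the asymptotics and Fredholm theory of punctured curves, and an energy estimate of Usher and Hein. We use no result on independence of the filling. The variants in \cite{Z} for local systems, covers and non-exact fillings are not treated here.

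\subsection*{Organization of the paper}
In \S\ref{s2} we describe the structure maps using a valley. In \S\ref{s3} we prove the confinement result. Theorems \ref{thm:A} and \ref{thm:B} are proved together in \S\ref{s4}.

\section{Symplectic cohomology}\label{s2}
In this section we fix conventions and express the three maps in terms of orbits of negative action. The ADC condition is not used yet. We work over $\Z$; all complexes can then be tensored with any ring.

\subsection{Floer data}
Fix a non-degenerate contact form $\alpha$ and let $S=Y\times(0,\infty)_r$, with $\lambda=r\alpha$ and $\omega=\rd\lambda$. Symplectic cohomology and its structure maps are unchanged when a filling is replaced by another starshaped domain in its completion \cite{Se,Gu}. So we may assume that $W_1$ and $W_2$ both induce $\alpha$. We write $W$ for either of them. Then $S\subset\widehat W$. We put $r=0$ on $\widehat W\setminus S$, so that $W=\{r\le1\}$.

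For a contact form $\beta=f\alpha$ and $a=\log(r/f)$ we have $\lambda=e^a\beta$. A compatible almost complex structure is \emph{$\beta$-cylindrical} if it is invariant under translation in $a$, preserves $\xi$, and sends $\partial_a$ to the Reeb field of $\beta$. Fix an $\alpha$-cylindrical $J_0$ on $S$.

Our conventions are $\omega(\cdot,X_H)=\rd H$, $\cA(x)=-\int x^*\lambda+\int H\,\rd t$ and $|x|=n-\mu_{CZ}(x)$. Let $Z=\R_s\times S^1_t$. A \emph{datum} is a $Z$-dependent pair $(H,J)$ with $\partial_sH\le0$. As $s\to\pm\infty$, we require $H$ to become independent of $s$ and $J$ to converge exponentially with all derivatives. For large $r$, we require $J=J_0$ and $H$ linear in $r$, with limiting slopes that are not Reeb periods. A \emph{solution} with output $x$ and input $y$ is a map $u$ on $Z$ with
\[
\partial_su+J(\partial_tu-X_H)=0,\qquad u(-\infty,\cdot)=x,\qquad u(+\infty,\cdot)=y .
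\]
The maximum principle bounds $r\circ u$ from above. The action of $u(s,\cdot)$ is non-increasing in $s$, and the energy $\int|\partial_su|^2$ is at most $\cA(x)-\cA(y)$. Each datum has a degree $k$:
\begin{itemize}
\item $k=1$ for an $s$-independent datum, which defines a differential;
\item $k=0$ for a continuation datum;
\item $k=-1$ for a BV datum. This is a family of continuation data indexed by $\theta\in S^1$ whose negative end is rotated by $\theta$, see \cite[\S2.2]{Ab}.
\end{itemize}
The expected dimension of the moduli space is $|x|-|y|-k$, modulo translation if $k=1$.

\subsection{The structure maps}\label{ss:maps}
A \emph{system} is a sequence of complexes $C_1,C_2,\dots$ with a common subcomplex $M$, together with cochain maps $\iota_i,\Delta_i:C_i\to C_{i+1}$ of degrees $0$ and $-1$. We require that $\iota_i|_M=\Id$, that $\Delta_i|_M=0$, and that $\iota_{i+1}\Delta_i$ is homotopic to $\Delta_{i+1}\iota_i$ by a homotopy vanishing on $M$. With $\cH=\varinjlim H^*(C_i)$ and $\cH_+=\varinjlim H^*(C_i/M)$, there is an exact sequence
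\[
\cdots\to H^*(M)\to\cH^*\xrightarrow{\ \pi\ }\cH^*_+\xrightarrow{\ \delta\ }H^{*+1}(M)\to\cdots.
\]
Since $\Delta_i$ factors through $C_i/M$, it induces $\overline\Delta:\cH_+^*\to\cH^{*-1}$. We set
\[
\Delta_+=\pi\circ\overline\Delta,\qquad \phi=\overline\Delta|_{\ker\Delta_+}:\ker\Delta_+\to\ker\pi=\coker\delta .
\]
The maps $\delta,\Delta_+,\phi$ are natural for maps of pairs $(C_i,M)\to(C'_i,M')$ that commute with $\iota$ and $\Delta$ up to homotopies vanishing on $M$.

The \emph{standard system} of $W$ is defined as follows. Take Hamiltonians that all equal one $C^2$-small Morse function on $W$, increasing in $r$ near $\partial W$. Outside $W$ they are small perturbations of convex functions of $r$ whose slopes tend to infinity. Take $J$ on $W$ to be independent of all parameters and equal to $J_0$ near $\partial W$. Here $C^2$-small means that the orbits in $W$ are constant and that the Floer trajectories in $W$ are gradient lines, regular in the Morse--Smale case \cite{Fl,SZ}. The Floer complexes, continuation maps and BV maps form a system whose subcomplex is the Morse complex of $W$, and $\cH_+=SH_+(W)$. By definition, $\delta_\partial$ and $\Delta_\partial$ are $\delta$ and $\phi$ followed by restriction to $Y$. In components, $\phi(x)=\Delta_{+,0}x-d_{+,0}b$ when $\Delta_+x=d_+b$, which is the formula of \cite[\S4]{Z}.

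\subsection{A valley along the boundary}\label{ss:valley}
Let $U=Y\times[\frac12,1]$. For $\nu=1,2$ fix a compatible almost complex structure on $W_\nu$ that equals $J_0$ on $U$. Choose a function $F_0(r)\le0$ on $[0,1]$ that vanishes exactly for $r\le\frac14$, with $F_0'<0$ on $(\frac14,\frac34)$ and $F_0'>0$ on $(\frac34,1]$. Let $-c$ be its minimum. We scale $F_0$ so that it is $C^2$-small on both fillings and $2c$ is less than every period of $\alpha$.

The two \emph{walls} $Y\times[\frac12,\frac58]$ and $Y\times[\frac78,1]$ contain no $1$-periodic orbit of $F_0$. By the estimate of Usher and Hein \cite{Us}, \cite[Proposition 3.2]{He}, there is $\hbar>0$, depending only on $(F_0,J_0)$ on the walls, such that a solution meeting both sides of a wall has energy at least $\hbar$. The estimate involves only the part of the solution inside that wall.

Perturb $F_0$ between the walls to a function $F\le 0$ whose critical points in $U$ are non-degenerate, with values in $(-c,-c+\hbar)$. Then perturb $F$ on $W_\nu\setminus U$ to a $C^2$-small Morse function $F_\nu\ge F$ whose critical values outside $U$ are positive. For generic choices $F_\nu$ is Morse--Smale. The gradient of $F$ points out of $U$, so the critical points in $U$ span a Morse complex $M$ with $H^*(M)=H^*(Y)$, which does not depend on $\nu$. The complex $M$ is the quotient of the Morse complex of $F_\nu$ by the critical points of positive value. The quotient map induces the restriction from $W_\nu$ to the collar $\{F_\nu\le0\}$, that is, $H^*(W_\nu)\to H^*(Y)$.

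\begin{lemma}\label{lem:valley}
Suppose that a datum equals $(F,J_0)$ on $U$. Then every solution whose input and output are critical points in $U$ is a gradient line of $F$ in $U$.
\end{lemma}
\begin{proof}
Its energy is less than $\hbar$, so it crosses neither wall. It is therefore a Floer trajectory in $U$ of the $C^2$-small function $F_\nu$.
\end{proof}

Let $H_i$ equal $F$ on $\{r\le1\}$. On $\{r\ge1\}$ let it be a small perturbation of a convex function $h_i(r)$, linear of slope $\mu_i$ for $r\ge2$. We arrange that $\mu_i\to\infty$, that $h_i'<h_{i+1}'$ for $r>1$, and that $\max_tH_i\le\min_tH_{i+1}$. The non-constant orbits of $H_i$ are taken to be non-degenerate and to lie in $\{1<r<2\}$. Their actions are close to $h_i-rh_i'\le h_i(1)-h_i'<-2c$. The orbits of $H_i$ are thus of three kinds:
\begin{itemize}
\item non-constant orbits, of action less than $-c$;
\item critical points in $U$, of action in $(-c,0)$;
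\item the points of $\{r\le\frac14\}$, of action $0$.
\end{itemize}

On $\widehat W$, choose for each $i$ an $s$-independent datum for $H_i$, and continuation and BV data from $H_i$ to $H_{i+1}$ whose Hamiltonians are convex combinations of their ends. Assume that all almost complex structures equal $J_0$ on $U$ and for $r\ge2$, and that the solutions between orbits of negative action are regular. Such solutions can break only at orbits of negative action. These orbits therefore span complexes $Q_i\supset M$, with maps $\iota_i$ and $\Delta_i$.

By Lemma \ref{lem:valley}, continuation maps are the identity on $M$. Operations of negative degree vanish on $M$, since there are no gradient lines of negative index. So the $Q_i$ form a system, which we call a \emph{valley system}.

\begin{proposition}\label{prop:model}
For any valley system on $\widehat W$ we have $\cH_+\cong SH_+(W)$, and the maps $\delta,\Delta_+,\phi$ of the system correspond to $\delta_\partial,\Delta_+,\Delta_\partial$.
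\end{proposition}
\begin{proof}
Let $W=W_\nu$. Replacing $F$ by $F_\nu$ turns $H_i$ into the Hamiltonians $\widetilde H_i\ge H_i$ of a standard system. Divide that system by the critical points of positive value. This leaves the quotient by the Morse complex unchanged and replaces the Morse complex by $M$. So the resulting system $\widetilde Q_i$ computes $SH_+(W)$ with the maps $\delta_\partial,\Delta_+,\Delta_\partial$.

Take continuation data from $H_i$ to $\widetilde H_i$ that equal $(F,J_0)$ on $U$. They define maps $\psi_i:Q_i\to\widetilde Q_i$. The two complexes have the same generators with the same actions, and the solutions of zero energy are the constant cylinders. Hence $\psi_i$ is the identity plus terms that raise the action, and it is an isomorphism. The usual homotopies show that the $\psi_i$ commute with $\iota$ and $\Delta$. By Lemma \ref{lem:valley}, $\psi_i|_M=\Id$ and these homotopies vanish on $M$.
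\end{proof}

\section{Confinement to the symplectization}\label{s3}
In this section we show that a long neck keeps rigid solutions inside $S$.

\subsection{Necks and punctured solutions}
A contact form is \emph{$D$-good} if each of its orbits of period less than $D$ that is contractible in $W_1$ or in $W_2$ is contractible in $Y$, is non-degenerate, and has positive degree.

\begin{lemma}\label{lem:good}
For all $D,\epsilon>0$ there is a $D$-good form $f\alpha$ with $f<\epsilon$. In the strongly ADC case we can assume that all its orbits of period less than $D$ are contractible in $Y$.
\end{lemma}
\begin{proof}
Under either hypothesis $\alpha_i=f_i\alpha$ is $D_i$-good, and $f_i\le f_1$. Choose $\tau>0$ with $\tau f_1<\epsilon$, then choose $i$ with $\tau D_i>D$, and take $\tau\alpha_i$.
\end{proof}

\begin{definition}
A datum on $S$ has a \emph{$D$-neck} if there is a $D$-good form $\beta=f\alpha$ such that, on $N=\{r\le f\}$, the Hamiltonian vanishes and $J$ is one fixed $\beta$-cylindrical structure. We also require each end of the datum to have finitely many orbits of negative action, all non-degenerate.
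\end{definition}

Orbits of negative action are disjoint from $N$. A \emph{punctured solution} is a map $v:Z\setminus P\to S$, with $P$ finite and possibly empty, that solves the equation and has input and output of negative action. At each $p\in P$ it must be negatively asymptotic to an orbit $\gamma_p$ of $\beta$ that has period less than $D$ and is contractible in $Y$. As $\lambda$ tends to zero at the punctures, the energy is still at most $\cA(x)-\cA(y)$. In particular, Lemma \ref{lem:valley} holds for punctured solutions.

The datum is \emph{regular} if all punctured solutions, for the datum and for its two ends, are cut out transversely, with $P$ free to move. Suppose that $x$ and $y$ are contractible in $W$. Since $c_1(W)=0$, the expected dimension is $|x|-|y|-k-\sum_p\deg\gamma_p$, see \cite[\S5.2]{BO} and \cite[\S9.5]{CO}. Thus for a regular datum every punctured solution satisfies
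\begin{equation}\label{eq:index}
|x|-|y|\ge k+\#P,
\end{equation}
except for the constant cylinders when $k=1$.

\begin{lemma}\label{lem:reg}
Consider the Hamiltonians of \S\ref{ss:valley} on $S$. Fix an almost complex structure on $\{0<r\le1\}$ that equals $J_0$ on $U$ and gives a $D$-neck. Then the data are regular for a residual set of extensions that equal $J_0$ for $r\ge 2$.
\end{lemma}
\begin{proof}
If the input is constant, then the solution is a Morse--Smale gradient line by Lemma \ref{lem:valley}, and it is regular. Otherwise the input lies in $\{1<r<2\}$, where $J$ is free, and the usual Sard--Smale argument \cite{FHS} applies once we find a suitable point of $v$ in this region.

For $k\le0$, where $J$ depends on all domain variables, any point with $\partial_sv\ne0$ will do. One exists because $H_i$ and $H_{i+1}$ have no common non-constant orbit. For $k=1$, constant cylinders are regular, and for other solutions we need a regular point in the sense of \cite[Theorem 4.3]{FHS}. The proof that such points are dense takes place in a thin strip $\R\times(t_0,t_1)$, which we choose disjoint from $P$, and ends with unique continuation. It applies unchanged because $Z\setminus P$ is connected.
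\end{proof}

\subsection{Confinement}
An \emph{$\epsilon$-extension} of a datum with a neck is a datum on $\widehat W$ of the same degree, with the same Hamiltonian extended by zero, and with the same almost complex structure on $\{r\ge\epsilon\}$. On $\{r<\epsilon\}$ the almost complex structure is any compatible one, and it may depend on $s,t,\theta$.

\begin{proposition}\label{prop:conf}
Consider a regular datum of degree $k$ with a $D$-neck, and assume that the orbits of its ends have action greater than $-D$. Then the following holds for all small $\epsilon>0$. For every $\epsilon$-extension, every solution with $\cA(x)<0$ and $|x|-|y|\le k$ lies in $\{r>\epsilon\}$.
\end{proposition}

\begin{proof}
Otherwise there are $\epsilon_j\to0$ and such solutions $u_j$, for $\epsilon_j$-extensions, that meet $\{r\le\epsilon_j\}$. We pass to subsequences freely. We may assume that $x$ and $y$ are fixed, and that the parameters $\theta_j$ converge if $k=-1$. Put $E=\cA(x)-\cA(y)<D$. The function $r\circ u_j$ is uniformly bounded. We use the coordinate $a=\log(r/f)$ of the neck, with $a=-\infty$ outside $S$, and we measure lengths in $N=\{a\le0\}$ with the translation invariant metric $\rd a^2+\beta^2+\rd\beta(\cdot,J\cdot)$. Discs in $Z$ are written $B_\sigma(z)$.

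\smallskip
\emph{Step 1: energy.}
A \emph{cutoff} is a smooth non-decreasing function $\chi(a)$ that vanishes for $a\ll0$ and equals $e^a$ for $a\ge0$. The form $\lambda_\chi=\chi(a)\beta$ extends by zero to $\widehat W$. Put $e_\chi=\rd\lambda_\chi(\partial_su_j,J\partial_su_j)$. Let $j$ be so large that $\lambda_\chi$ is supported in $\{r>\epsilon_j\}$. Then $e_\chi\ge0$, and
\begin{equation}\label{eq:pointwise}
e_\chi\ge\min(\chi,\chi')\,|\partial_su_j|^2\quad\text{on }u_j^{-1}(N).
\end{equation}
Since $\lambda_\chi=\lambda$ on the support of $H$, we have
\begin{equation}\label{eq:density}
e_\chi\,\rd s\wedge\rd t=u_j^*\rd\lambda_\chi-\rd H(\partial_su_j)\,\rd s\wedge\rd t .
\end{equation}
Let $\cA_\chi(s)$ be the action of $u_j(s,\cdot)$ computed with $\lambda_\chi$ in place of $\lambda$. By \eqref{eq:density} and $\partial_sH\le0$, its derivative is at most $-\int e_\chi\,\rd t$. Hence
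\begin{equation}\label{eq:energy}
\int_Ze_\chi\le E,\qquad \cA_\chi(s)\le\cA(x)<0 .
\end{equation}
Taking $\chi=0$ on $(-\infty,-1]$, we see that \emph{no loop $u_j(s,\cdot)$ lies in $\{a\le-1\}$}, for such a loop would have $\cA_\chi=0$.

Next we show that the energy does not concentrate: for fixed $\chi$,
\begin{equation}\label{eq:nocon}
\int_{B_\sigma(z)}e_\chi\to0\quad\text{as }\sigma\to0,\text{ uniformly in $z$ and in large $j$.}
\end{equation}
Let $\psi$ be the logarithmic cutoff that equals $1$ on $B_{\sigma}(z)$ and $0$ outside $B_{\sqrt\sigma}(z)$. Both $\|\psi\|_{L^2}$ and $\|\rd\psi\|_{L^2}$ tend to zero with $\sigma$. On the support of $\lambda_\chi$ the datum does not depend on $j$, so there $\rd u_j$ is locally bounded in $L^2$ by \eqref{eq:energy} applied to a wider cutoff. Multiply \eqref{eq:density} by $\psi$ and integrate by parts. This gives $\int\psi\,e_\chi\le C(\|\rd\psi\|_{L^2}+\|\psi\|_{L^2})$, which proves \eqref{eq:nocon}.

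\smallskip
\emph{Step 2: crossing a band.}
Let $I\subset(-\infty,-1]$ be a compact interval of length $\ell$, and let $j$ be large depending on $I$. For $B\subset Z$, let $A_I(B)$ be the area of the part of $u_j|_B$ in the band $\{a\in I\}$, where $u_j$ is holomorphic. Take a cutoff that rises linearly from $\frac14$ to $\frac12$ on $I$. By \eqref{eq:pointwise} and \eqref{eq:energy},
\begin{equation}\label{eq:band}
A_I(B)\le C_\ell\int_Be_\chi\le C_\ell E,\qquad C_\ell=4\max(1,\ell).
\end{equation}
We say that $u_j$ \emph{crosses $I$ on $B$} if $a\circ u_j(B)\supset I$. We claim that there are $\sigma_\ell,\hbar_\ell>0$, depending on $I$ only through $\ell$, such that
\begin{equation}\label{eq:cross}
\text{if $\sigma\le\sigma_\ell$ and $u_j$ crosses $I$ on $B_{\sigma^2}(z)$, then $A_I(B_\sigma(z))\ge\hbar_\ell$.}
\end{equation}
Let $L(\tau)$ be the length of the part of $u_j(\partial B_\tau(z))$ in the band. The Cauchy--Schwarz inequality gives
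\[
\int_{\sigma^2}^\sigma L(\tau)^2\,\frac{\rd\tau}\tau\le2\pi C_\ell E .
\]
So if $\sigma_\ell$ is small, some $\tau\in(\sigma^2,\sigma)$ has $L(\tau)<\ell/3$. The connected set $a\circ u_j(\partial B_\tau(z))$ then misses one of the two outer thirds of $I$, while $a\circ u_j(B_\tau(z))$ contains the midpoint of that third. Thus $u_j|_{B_\tau(z)}$ passes through the centre of a ball of radius $\ell/6$ in the band, and its boundary stays outside this ball. The monotonicity lemma \cite[Proposition 4.3.1]{Si} bounds the area of such a curve from below. The bound depends only on $\ell$, by translation invariance. This proves \eqref{eq:cross}.

\smallskip
\emph{Step 3: limits.}
By \eqref{eq:nocon}, \eqref{eq:band} and \eqref{eq:cross}, for each $I$ there is a radius $\sigma$ such that, for large $j$, $u_j$ crosses $I$ on no disc of radius $\sigma$. Apply this to finitely many short intervals at a time. It follows that the continuous functions
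\[
w_j=\exp\min(a\circ u_j,-1):Z\to[0,e^{-1}]
\]
are equicontinuous, and that this remains true after arbitrary shifts in $s$.

Fix shifts $s_j$ that are either all zero or tend to $\pm\infty$, and replace $u_j$ by $u_j(\cdot+s_j,\cdot)$ for this step. A subsequence of $w_j$ converges locally uniformly to a function $w$. Let $P=w^{-1}(0)$. Near each point outside $P$, the maps $u_j$ take values in a compact subset of $S$, and \eqref{eq:nocon} excludes bubbling. So a subsequence converges in $C^\infty_{loc}$ to a map $v:Z\setminus P\to S$. It solves the equation of the datum or of one of its ends, and $a\circ v\to-\infty$ at $P$.

\emph{The set $P$ is finite.} Let $p_1,\dots,p_m$ be distinct points of its boundary $\partial P$, and choose $\sigma\le\sigma_1$ such that the discs $B_\sigma(p_l)$ are disjoint. Each $B_{\sigma^2}(p_l)$ contains points with $w=0$ and points with $w>0$. So if $I$ is a unit interval far enough down and $j$ is large, then $u_j$ crosses $I$ on all these discs. By \eqref{eq:band} and \eqref{eq:cross}, $m\hbar_1\le C_1E$. Hence $\partial P$ is finite and $Z\setminus\partial P$ is connected. Since $P\ne Z$ by Step 1, we get $P=\partial P$.

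Near $p\in P$ the map $v$ is holomorphic. By \eqref{eq:energy} and Fatou's lemma, its Hofer energy there is at most $E$. We use the following theorem of Hofer and Hofer--Wysocki--Zehnder \cite{Ho,HWZ}, see \cite{BEHWZ} for all dimensions. A punctured disc of finite Hofer energy with $a\to-\infty$ converges, along a sequence of small circles, to a Reeb orbit whose period is at most the energy. If this orbit is non-degenerate, then the disc is exponentially asymptotic to it. In our case the orbit $\gamma_p$ has period less than $D$. It is homotopic to $u_j(\partial B)$ for a small disc $B$ around $p$, so it is contractible in $W$. As $\beta$ is $D$-good, $\gamma_p$ is contractible in $Y$ and non-degenerate, and $v$ is asymptotic to it.

\smallskip
\emph{Step 4: breaking.}
For each end of the datum, choose small $C^0$-neighbourhoods of its orbits of negative action in the loop space of $S$. We take their closures to be disjoint and to contain no other orbit. Call $s$ \emph{quiet} if $u_j(s,\cdot)$ lies in one of the neighbourhoods for the end given by the sign of $s$.

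There is $\eta>0$ such that, for large $j$ and large $|s|$, either $s$ is quiet or $u_j$ has energy at least $\eta$ on $[s-1,s+1]\times S^1$. If not, Step 3 applied to shifts that are not quiet gives a limit $v$ with $\partial_sv=0$ for $|s|<1$. Then $a\circ v$ does not depend on $s$ there, so this annulus has no puncture. Hence $v(0,\cdot)$ is an orbit of action at most $\cA(x)<0$. The shifts are therefore quiet for large $j$, a contradiction.

As the energy is at most $E$, there are sequences $s_j^1<\dots<s_j^m$ with gaps tending to infinity, one of them zero, such that every $s$ that is not quiet lies within a bounded distance of one of them. Across each gap the loops stay in a single neighbourhood. So the limits $v_1,\dots,v_m$ given by Step 3 are punctured solutions, and $v_l$ has output $x_{l-1}$ and input $x_l$, with $x_0=x$ and $x_m=y$. All the $x_l$ are homotopic to $x$, hence contractible in $W$.

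The loop of $u_j$ that meets $\{r\le\epsilon_j\}$ is not quiet, so some $v_l$ has a puncture. Now sum \eqref{eq:index} over the pieces, omitting the constant cylinders of degree one data. At least one piece of degree $k$ remains, and any other remaining piece has degree $1$. We obtain $|x|-|y|\ge k+1$, a contradiction.
\end{proof}

\section{Independence}\label{s4}
We now build valley systems on the two fillings from the same data on $S$.

\subsection{Choice of the necks}
An \emph{inner structure} is a compatible almost complex structure on $\{0<r\le1\}$ that equals $J_0$ on $U$. For each inner structure $K$ and each integer $m\ge4$, fix an inner structure $K[m]$ with the following two properties:
\begin{itemize}
\item $K[m]=K$ on $\{r\ge1/m\}$;
\item $K[m]$ is $f\alpha$-cylindrical on $\{r\le f\}$, for an $m$-good form $f\alpha$ with $f<1/m$.
\end{itemize}
It exists by Lemma \ref{lem:good}. The set $\cK$ of all structures $J_0[m_1]\cdots[m_l]$, $l\ge1$, is countable.

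By \emph{stage $i$} we mean the $s$-independent datum of $H_i$, together with the continuation and BV data from $H_i$ to $H_{i+1}$. By Lemma \ref{lem:reg} and Baire's theorem, we can choose the almost complex structures of all stages on $\{r\ge1\}$ so that they are regular when combined with any $K\in\cK$. We first do this for the $s$-independent data and then for the others. These choices are never changed.

Put $K_0=J_0$ and $\epsilon_0=\frac14$. Given $K_{i-1}$ and $\epsilon_{i-1}$, choose $m>1/\epsilon_{i-1}$ such that all orbits of $H_i$ and $H_{i+1}$ have action greater than $-m$. Set $K_i=K_{i-1}[m]$. Then choose $\epsilon_i<\epsilon_{i-1}$ so that Proposition \ref{prop:conf} holds, in both fillings, for the three data of stage $i$ combined with $K_i$. Note that
\begin{equation}\label{eq:nested}
K_{i+1}=K_i\quad\text{on }\{\epsilon_i\le r\le1\}.
\end{equation}

On $\widehat W_\nu$, choose for each $i$ an $\epsilon_i$-extension of the $s$-independent datum of stage $i$. By \eqref{eq:nested}, consecutive ones can be joined by $\epsilon_i$-extensions of the continuation and BV data of stage $i$. We take all extensions generic on $\{r<\epsilon_i\}$. The solutions that enter this region are then regular \cite{FHS}, and the others are regular already. We obtain valley systems $Q_i(W_\nu)$, in which \emph{every rigid solution counted at stage $i$ lies in $\{r>\epsilon_i\}\subset S$}.

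\subsection{Comparison of the fillings}
\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Write $Q_i(W_\nu)=Q_i'\oplus Q_i''(W_\nu)$, where $Q_i'\supset M$ is spanned by the orbits that are contractible in $Y$, and $Q_i''(W_\nu)$ by the remaining ones. A cylinder in $S$ preserves the free homotopy class in $Y$. So the differential, $\iota_i$ and $\Delta_i$ respect this splitting.

The generators of $Q_i'$ are the same for both fillings. So are their degrees and orientation lines, which can be computed using discs in $S$. The rigid solutions between them lie in $\{r>\epsilon_i\}$, where the two equations coincide. Their signs agree, because a sign depends only on the linearized operator \cite[\S1.5]{Ab}. Thus \emph{the systems $Q_i'$ of $W_1$ and $W_2$ are equal}. By Proposition \ref{prop:model}, both theorems follow once we know that
\begin{equation}\label{eq:vanish}
\varinjlim H^*(Q_i''(W))=0 .
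\end{equation}
If $\pi_1(Y)\to\pi_1(W)$ is injective, then $Q''_i(W)=0$. This completes the ADC case.

Let $Y$ be strongly ADC. Then $Q_i''(W)$ may be non-zero, and we use the transfer map to prove \eqref{eq:vanish}. For each $i$, Lemma \ref{lem:good} gives $f<\frac14$ and a number $\mu>\mu_i$, not a period of $f\alpha$, such that all orbits of $f\alpha$ of period less than $\mu$ are non-degenerate and contractible in $Y$. Let $V=\{r\le f\}$, and let $G_i\ge H_i$ be Viterbo's step Hamiltonian \cite{Vi}, \cite[\S5]{CO}. It vanishes on $V$, rises with slope $\mu$ in $r/f$ to a large height, is constant for a while, and then has slope $\mu_i$ in $r$. Its orbits of negative action are the non-constant orbits next to $\partial V$. We perturb them to be non-degenerate. They are all contractible in $Y$. By the definition of the transfer map, the composition
\begin{equation}\label{eq:transfer}
H^*(Q_i)\to SH^*_+(W)\to SH^*_+(V)
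\end{equation}
factors through the continuation map from $H_i$ to $G_i$ in negative action.

We add this continuation to stage $i$ of the construction. Choose $m$ so large that the neck of $K_i$ lies in $V$ and the orbits of $G_i$ have action greater than $-m$. Take a continuation datum on $S$ from the $s$-independent datum of stage $i$ to $G_i$, equal to $K_i$ on the neck and generic outside it. It is regular by the argument of Lemma \ref{lem:reg}, since all orbits of negative action lie outside the neck and $H_i$ and $G_i$ share none of them. Choose $\epsilon_i$ so that Proposition \ref{prop:conf} holds for this datum too.

For a generic $\epsilon_i$-extension, the continuation map now counts only cylinders in $S$ with output contractible in $Y$. So it vanishes on $Q_i''(W)$. The second arrow in \eqref{eq:transfer} is an isomorphism, because $V$ is a starshaped domain in $\widehat W$. Hence $H^*(Q_i''(W))\to SH_+^*(W)$ is zero for every $i$. By Proposition \ref{prop:model}, the limit in \eqref{eq:vanish} is a direct summand of $SH^*_+(W)$. It therefore vanishes.
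\end{proof}

\end{document}
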